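\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\lt}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A threshold for the Nielsen--Schreier property of generic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of algebras is Nielsen--Schreier if the subalgebras of its free algebras are free. We determine, up to a constant factor, how many generic identities a variety of algebras with one binary operation can satisfy and still have this property. Over a field of any characteristic, $m$ multilinear identities of large degree $d$ with very general coefficients define a Nielsen--Schreier variety if $m\le 2^d/(200d^2)$, and do not if $m\ge(\frac12+o(1))2^d/d^2$. In the terminology of random groups, a generic variety is Nielsen--Schreier at every density below $\frac12$, and nilpotent from density $\frac12$ on. We also construct explicitly a continuum of Nielsen--Schreier varieties over every field.
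\end{abstract}

\maketitle

\section{Introduction}

Subgroups of free groups are free, and it is natural to ask for which identities the same is true of linear algebras. A variety in which every subalgebra of a free algebra is free is called a Nielsen--Schreier variety. The classical examples with one binary operation are the varieties of all algebras (Kurosh \cite{Ku}), of Lie algebras (Shirshov \cite{Sh1}, Witt \cite{Wi}), of commutative and of anticommutative algebras (Shirshov \cite{Sh2}), and of algebras with zero product. Parfenov asked for a description of all such varieties \cite[Question 1.179]{Dn}. For several decades the list grew by a single entry, the identity $xx^2=0$ of Umirbaev \cite{Um}, and the property was regarded as exceptional.

Dotsenko and Umirbaev \cite{DU} challenged this view. They gave a sufficient condition, valid in characteristic zero and stated in terms of two Gr\"obner bases of the operad of the variety, and used it to find infinitely many examples. Among these are the varieties defined by a generic identity in one variable. They also conjectured that in characteristic zero the property is equivalent to freeness of the universal multiplicative enveloping algebras of free algebras; Dotsenko and Zhakhayev \cite{DZ} gave further evidence for this.

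An identity in one variable is a very weak constraint, since its linearization spans a one-dimensional representation of the symmetric group. These examples therefore do not tell us whether the Nielsen--Schreier property is the exception or the rule. We show that it is the rule, for almost as long as generic identities leave the variety non-nilpotent.

Consider systems of $m$ multilinear identities of degree $d$. They form an affine space, and in characteristic zero every variety defined by identities of degree $d$ comes from such a system. A property holds for a \emph{general} system if it holds outside a proper Zariski closed subset, and for a \emph{very general} system if it holds outside a countable union of such subsets. Let $Z(n)\sim 2^n/n$ be the number of binary necklaces of length $n$.

\begin{itheorem}[Th.~\ref{th:few} and Th.~\ref{th:many}]
Over a field of arbitrary characteristic, consider the variety of algebras with one binary operation defined by $m$ multilinear identities of degree $d\ge3$.
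\begin{itemize}
\item[(i)] If $d$ is large enough and $m\le \dfrac{2^d}{200\,d^2}$, the variety defined by a very general system is Nielsen--Schreier.
\item[(ii)] If $m\ge \dfrac{Z(d-2)}{\lfloor d/2\rfloor}\sim\dfrac{2^d}{2\,d^2}$, the variety defined by a general system is not Nielsen--Schreier.
\item[(iii)] If $m\ge Z(d-2)\sim\dfrac{2^d}{4\,d}$, the variety defined by a general system is nilpotent.
\end{itemize}
\end{itheorem}

The multilinear polynomials of degree $d$ form a free $S_d$-module whose rank is a Catalan number, of size $4^{d-o(d)}$. Following Gromov's model of random groups \cite{Gr}, let us say that a system of $\lceil 4^{\delta d}\rceil$ identities has \emph{density} $\delta$. The theorem implies that for large $d$ a generic variety is Nielsen--Schreier if $\delta<\frac12$ and nilpotent if $\delta\ge\frac12$. This parallels Gromov's transition from hyperbolic groups to trivial ones at the same density. The method also gives the following results.
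\begin{itemize}
\item For every $\varepsilon>0$, one may impose $(2-\varepsilon)^d$ very general identities in \emph{every} large degree $d$ at once, and the variety is still Nielsen--Schreier.
\item In (i), there are explicit Nielsen--Schreier systems with coefficients $0$ and $1$ that work over all fields simultaneously.
\item Over every field, finite fields included, there is a continuum of Nielsen--Schreier varieties with pairwise non-isomorphic operads.
\end{itemize}

It is not clear how to compute the Gr\"obner basis of a generic system, since its leading terms overlap heavily. We therefore prove a sufficient condition, \emph{independence at the root}, that survives deformation of the identities, and verify it for one specially designed system. The condition strengthens the property (S) of Burgin \cite{Bu}, which is itself insufficient \cite[Sec.~2.2]{DU}. For part (ii) we need an obstruction. We show, by an analytic argument with generating series, that in a Nielsen--Schreier variety the multiplicative envelopes of algebras with zero product cannot be nilpotent of bounded index.

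Several ideas come from elsewhere. Relations with non-overlapping leading words were used in this way for associative algebras by Anick \cite{An}, in the circle of ideas around the Golod--Shafarevich theorem; for operads, see Piontkovski \cite{Pi}. Our non-overlapping sets of words are variants of the codes of Gilbert \cite{Gi}. The use of path orderings and of left combs as leading terms follows \cite{DU}. Nilpotence of a generic variety was observed, for one family of identities of degree three, by Bremner and Dotsenko \cite{BD17}.

\medskip

Section~\ref{sec:recoll} collects the background. In Section~\ref{sec:root} we prove the criterion of independence at the root, and in Section~\ref{sec:comb} we give a combinatorial way to satisfy it. Section~\ref{sec:few} treats varieties with few identities. Section~\ref{sec:nec} establishes the obstruction, and Section~\ref{sec:many} applies it to varieties with many identities and states what remains undecided.

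\section{Conventions and recollections}\label{sec:recoll}

The ground field $\kk$ is arbitrary. An algebra is a vector space with one bilinear product; no unit is assumed.

\subsection{Varieties defined by multilinear identities}

A \emph{system} is a family $\Phi=(\varphi_i)$ of multilinear nonassociative polynomials $\varphi_i(x_1,\dots,x_{d_i})$ with $d_i\ge3$, containing a finite number $m_d$ of members of each degree $d$. We denote by $\frM$ the variety defined by the identities $\varphi_i=0$, and by $\calO$ its operad. Thus $\calO(n)$ is the $S_n$-module of multilinear elements of the free $\frM$-algebra on $n$ generators. Since the identities are multilinear, the free $\frM$-algebra on a vector space $V$ is
\[
F=\bigoplus_{n\ge1}\calO(n)\otimes_{\kk S_n}V^{\otimes n}
\]
in every characteristic. It is graded by degree, and by multidegree once a basis of $V$ is chosen. We put
\[
f(t)=\sum_{n\ge1}\frac{\dim\calO(n)}{n!}\,t^n\in\mathbb{Q}[[t]].
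\]
We write $\calO^{e}(n)$ for the multilinear component of degree $n$ of $F^{\otimes e}$. It is a direct sum of modules induced from $\calO(n_1)\otimes\dots\otimes\calO(n_e)$, where $n_1+\dots+n_e=n$, and its exponential generating series is $f^e$. The component of degree $n$ of $F^{\otimes e}$ is $\calO^e(n)\otimes_{\kk S_n}V^{\otimes n}$.

Fix the numbers $m_d$. A property holds for a \emph{very general} system if there are countably many nonzero polynomials in the coefficients of the $\varphi_i$, defined over the prime field, such that the property holds whenever none of them vanishes. If one polynomial suffices, the property holds for a \emph{general} system. In particular, both notions cover all systems with algebraically independent coefficients, and almost all systems over $\mathbb{R}$ or $\mathbb{C}$.

\subsection{Nielsen--Schreier varieties}

The following facts are standard (cf.\ \cite{Le}). We include proofs because our field may be finite.

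\begin{lemma}\label{lm:standard}\leavevmode
\begin{enumerate}
\item If every graded subalgebra of every free $\frM$-algebra is freely generated by homogeneous elements, then $\frM$ is Nielsen--Schreier.
\item If $H$ is a free $\frM$-algebra, then every generating set of $H$ that is linearly independent modulo $H^2$ generates $H$ freely.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be a subalgebra of a free algebra. The top homogeneous components of its elements span a graded subalgebra. Choose elements $h_a\in H$ whose top components generate that subalgebra freely. By induction on the degree, the $h_a$ generate $H$. Given a nonzero $\frM$-polynomial $P$, assign to its $a$-th variable the weight $\deg h_a$. The part of $P$ of top weight is nonzero on the top components of the $h_a$, so $P(h_a)\ne0$.

(2) The graded algebra associated with the filtration of $H$ by its powers is the free algebra on $H/H^2$. The map to $H$ from the free algebra on the given set therefore induces an isomorphism of associated graded algebras, and so it is injective.
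\end{proof}

\subsection{Addresses, combs, and Gr\"obner bases}\label{sec:gb}

A nonassociative monomial is a planar binary tree whose vertices are products and whose leaves are variables. The \emph{address} of a variable in a multilinear monomial is the word in the letters $\lt,\rt$ that records the path from the root to that variable. Its length is the \emph{depth} of the variable. For example, in $(x_1(x_2x_3))x_4$ the address of $x_2$ is $\lt\rt\lt$.

Let $w$ be a nonempty word. A \emph{comb of type $w$ with base $x$} is a multilinear monomial of degree $|w|+1$ in which $x$ has the address $w$. In a comb, exactly one other variable has depth $|w|$. Its address $w^*$ is obtained from $w$ by changing the last letter.

We use Gr\"obner bases for shuffle operads \cite{DK,BD16}, which we recall in the language of monomials. Let the variables be totally ordered. A \emph{shuffle substitution} is a multilinear monomial $u(a_1,\dots,a_d)$, where $u,a_1,\dots,a_d$ are multilinear monomials and the smallest variables of $a_1,\dots,a_d$ increase. An \emph{occurrence} of $u$ in a monomial is a subword of this form. The \emph{vertices} of the occurrence are the $d-1$ products that come from $u$.

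Let $|w|_\rt$ be the number of letters $\rt$ in $w$. We order words first by length, then by $|w|_\rt$, and then lexicographically from the left with $\lt>\rt$. This order is compatible with concatenation on both sides. We order multilinear monomials in a given set of variables by the address of the smallest variable, then by the address of the next one, and so on.

This is a path ordering as in \cite{DK}, and it is admissible: a shuffle substitution is strictly increasing in each of $u,a_1,\dots,a_d$. Indeed, the address of a variable of $a_j$ is the address of $x_j$ in $u$ followed by its address in $a_j$. Moreover, if $x_j$ is the first variable whose address changes when $u$ is changed, then the first variable of the substitution whose address changes is the smallest variable of $a_j$.

We only need the case of the diamond lemma in which there are no S-polynomials. It holds over any field.

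\begin{proposition}[\cite{DK}, {\cite[Ch.~5]{BD16}}]\label{prop:diamond}
Let $G$ consist of all polynomials obtained from the $\varphi_i$ by permuting variables. Suppose that the leading monomials of the elements of $G$ are pairwise distinct, and that in any monomial two different occurrences of these leading monomials have no common vertex. Call a monomial \emph{normal} if it contains no such occurrence. Then the normal monomials form a basis of $\calO(n)$, and every monomial is equal in $\calO(n)$ to a combination of normal monomials that do not exceed it.
\end{proposition}

\section{A criterion of freeness of subalgebras}\label{sec:root}

Let $A$ be an $\frM$-algebra. Every monomial of $\varphi_i$ is a product $uv$ in a unique way. Replacing it by $u\otimes v$ and evaluating in $A$, we obtain the first map of the complex
\[
\bigoplus_i A^{\otimes d_i}\xrightarrow{\ \rho_A\ }A\otimes A\xrightarrow{\ \mu_A\ }A,
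\]
in which $\mu_A$ is the product.

\begin{lemma}\label{lm:homol}
A positively graded $\frM$-algebra $A$ is freely generated by homogeneous elements if and only if $\ker\mu_A=\im\rho_A$.
\end{lemma}

\begin{proof}
Write a free $\frM$-algebra as $F=M/T$, where $M$ is an absolutely free algebra. The product $M\otimes M\to M^2$ is bijective, and $T$ is the sum of $TM$, $MT$ and the span of the values of the $\varphi_i$. Hence $F^2\cong(F\otimes F)/\im\rho_F$.

Conversely, suppose that $\ker\mu_A=\im\rho_A$. Let $V$ be a graded complement of $A^2$ in $A$, and let $\pi\colon F\to A$ be the graded surjection from the free algebra on $V$. If $\pi$ is bijective in degrees less than $n$, it identifies the cokernels of $\rho_F$ and $\rho_A$ in degree $n$, that is, the components of degree $n$ of $F^2$ and $A^2$. So $\pi$ is bijective in degree $n$ as well.
\end{proof}

For each $i$ and each $j\le d_i$, let us single out the terms of $\varphi_i$ in which $x_j$ is attached to the root:
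\[
\varphi_i=x_j\,\varphi_{ij}^{\lt}+\varphi_{ij}^{\rt}\,x_j+(\text{monomials in which $x_j$ has depth at least two}).
\]
The polynomials $\varphi_{ij}^\lt$ and $\varphi_{ij}^\rt$ are multilinear in the other $d_i-1$ variables. Evaluating them in a free $\frM$-algebra $F$ gives a linear map
\[
\theta\colon\bigoplus_{i}\bigoplus_{j=1}^{d_i}F^{\otimes(d_i-1)}\longrightarrow F\oplus F.
\]

\begin{definition}
The system $\Phi$ is \emph{independent at the root} if $\theta$ is injective on multilinear elements.
\end{definition}

Burgin's property (S) asks, roughly, that each pair $(\varphi_{ij}^\lt,\varphi_{ij}^\rt)$ be nonzero. We ask that these pairs remain independent under all substitutions.

\begin{theorem}\label{th:root}
If $\Phi$ is independent at the root, then $\frM$ is a Nielsen--Schreier variety, and
\begin{equation}\label{eq:series}
f-f^2+\sum_d m_df^d=t.
\end{equation}
\end{theorem}

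The main step is the following lemma. In it, $F$ may be graded either by degree or by multidegree; multidegrees are compared componentwise.

\begin{lemma}\label{lm:contraction}
Let $H$ be a graded subalgebra of a free $\frM$-algebra $F$, and let $\xi\in\bigoplus_iF^{\otimes d_i}$ be a homogeneous element with $\rho_F(\xi)\in H\otimes H$. If $\theta$ is injective in all degrees smaller than that of $\xi$, then $\xi\in\bigoplus_iH^{\otimes d_i}$.
\end{lemma}

\begin{proof}
Let $B$ be the smallest subspace of $F$ with $\xi\in\bigoplus_iB^{\otimes d_i}$. It is spanned by the contractions of the components $\xi_i$ with homogeneous linear functionals in all factors but one, so it is graded and finite-dimensional.

Suppose that $B\not\subset H$, and choose a minimal degree $e$ with $B_e\not\subset H$. Take a linear functional $\lambda$ on $F$ that is supported in degree $e$, vanishes on $H$, and is nonzero on $B_e$. If a product of two or more homogeneous elements of $B$ has degree $e$, then its factors have smaller degrees, so it lies in $H$. Thus $\lambda$ vanishes on all products of two or more elements of $B$.

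Let $\xi^\lambda$ be the element whose $(i,j)$-th component is the contraction of $\xi_i$ with $\lambda$ in the $j$-th factor. When we apply $\lambda\otimes1$ to $\rho_F(\xi)$, only those monomials of $\varphi_i$ contribute whose left factor is a single variable; similarly for $1\otimes\lambda$. Therefore
\[
\theta(\xi^\lambda)=\big((\lambda\otimes1)\rho_F(\xi),\ (1\otimes\lambda)\rho_F(\xi)\big),
\]
and this is zero because $\lambda(H)=0$. The degree of $\xi^\lambda$ is smaller than that of $\xi$, so $\xi^\lambda=0$. This says that $\xi\in\bigoplus_i(B\cap\ker\lambda)^{\otimes d_i}$, contrary to the minimality of $B$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $n\ge2$. If $\theta$ is injective on multilinear elements of degree less than $n$, then the sequence of $S_n$-modules
\begin{equation}\label{eq:exact}
0\to\bigoplus_i\calO^{d_i}(n)\to\calO^2(n)\to\calO(n)\to0
\end{equation}
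is exact.
\end{corollary}

\begin{proof}
Exactness on the left is Lemma~\ref{lm:contraction} for $H=0$ and the grading by multidegree. The rest is Lemma~\ref{lm:homol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:root}]
The sequences \eqref{eq:exact} are exact for all $n\ge2$, which gives \eqref{eq:series}.

Let us show by induction that $\calO(n)$ is a projective $S_n$-module. This is clear for $n=1$. If it is known in degrees less than $n$, then $\calO^e(n)$ is projective for all $e\ge2$. Projective modules over the group algebra of a finite group are injective, so \eqref{eq:exact} splits, and $\calO(n)$ is projective.

It follows that the multilinear component of $\theta$ of degree $n$ is an injection whose source is an injective module. It splits, and so it remains injective after applying $-\otimes_{\kk S_n}V^{\otimes n}$. Hence $\theta$ is injective for every free algebra $F$.

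Now let $H\subset F$ be a subalgebra graded by degree, and let $z\in\ker\mu_H$ be homogeneous. By Lemma~\ref{lm:homol} applied to $F$, we have $z=\rho_F(\xi)$ for some homogeneous $\xi$. By Lemma~\ref{lm:contraction}, $\xi$ lies in $\bigoplus_iH^{\otimes d_i}$, so $z\in\im\rho_H$. By Lemma~\ref{lm:homol}, $H$ is freely generated by homogeneous elements, and Lemma~\ref{lm:standard}(1) completes the proof.
\end{proof}

The advantage of this criterion is that a single example gives a generic statement.

\begin{proposition}\label{prop:deform}
Fix the numbers $m_d$. If some system $\Phi_0$ over the prime field is independent at the root, then so is a very general system.
\end{proposition}

\begin{proof}
We construct Zariski open neighbourhoods $\Omega_1\supset\Omega_2\supset\cdots$ of $\Phi_0$, each defined by the non-vanishing of a polynomial over the prime field, such that on $\Omega_n$ the map $\theta$ is injective on multilinear elements of degree at most $n$. The source of $\theta$ is zero in degree one, so $\Omega_1$ can be the whole space.

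Suppose that $\Omega_{n-1}$ has been constructed. On this set the sequences \eqref{eq:exact} are exact in degrees at most $n$. They determine $\dim\calO(j)$ recursively, so these dimensions are constant on $\Omega_{n-1}$ for $j\le n$.

The multilinear consequences of $\Phi$ of degree $j$ span the column space of a matrix whose entries are polynomials in the coefficients of $\Phi$. We have just seen that its rank is constant on $\Omega_{n-1}$. Choose a minor of that size which is nonzero at $\Phi_0$. Where this minor is nonzero, a fixed set of monomials is a basis of $\calO(j)$, and the other monomials are expressed in this basis with coefficients that are regular functions of $\Phi$.

Doing this for all $j\le n$, we represent the multilinear component of $\theta$ of degree $n$ by a matrix of regular functions on a neighbourhood of $\Phi_0$. This matrix is injective at $\Phi_0$, and the non-vanishing of a suitable minor defines $\Omega_n$.
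\end{proof}

\begin{remark}\label{rem:padic}
The same induction shows that a system with integer coefficients is independent at the root over $\mathbb{Q}$ if it is so modulo some prime $p$. Indeed, at the $n$-th step the dimensions of $\calO(j)$, $j\le n$, are the same over $\mathbb{Q}$ and over $\mathbb{F}_p$. The corresponding modules over $\mathbb{Z}_{(p)}$ are then free, and a map of free modules that is injective modulo $p$ is injective.
\end{remark}

\section{A combinatorial criterion for independence at the root}\label{sec:comb}

We now build systems out of combs. Fix an integer $s\ge1$ and degrees $d_i\ge3$, with finitely many indices $i$ in each degree. Suppose that for each $i$ we are given words
\[
w_{ij}\ \text{ of length } d_i-1\quad(1\le j\le d_i),\qquad
v_{ijk}\ \text{ of length } d_i-2\quad(1\le j,k\le d_i,\ j\ne k).
\]
We associate to them the polynomials
\begin{equation}\label{eq:system}
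\varphi_i=\sum_j c_{ij}+\sum_{j\ne k}x_j\,c_{ijk}.
\end{equation}
Here $c_{ij}$ is any comb of type $w_{ij}$ with base $x_j$ in the variables $x_1,\dots,x_{d_i}$, and $c_{ijk}$ is any comb of type $v_{ijk}$ with base $x_k$ in the variables other than $x_j$. The first sum will supply the leading terms of the identities, and the second will control $\theta$.

\begin{theorem}\label{th:comb}
Suppose that the following conditions hold:
\begin{itemize}
\item[(W1)] each $w_{ij}$ has the form $\lt^su$, where $u$ begins and ends with $\rt$ and does not contain $\lt^s$, and $w_{ij}$ is not a prefix of $w_{i'j'}$ for $(i,j)\ne(i',j')$;
\item[(W2)] each $v_{ijk}$ ends with $\rt$ and does not contain $\lt^s$, and $v_{ijk}$ is not a prefix of $v_{i'j'k'}$ for $(i,j,k)\ne(i',j',k')$;
\item[(W3)] the number $|w_{ij}|_\rt$ depends only on $i$, the number $|v_{ijk}|_\rt$ depends only on $(i,j)$, and $|v_{ijk}|_\rt<|w_{ij}|_\rt$.
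\end{itemize}
Then the system \eqref{eq:system} is independent at the root over every field.
\end{theorem}

\begin{proof}
We first find a basis of $\calO$, and then show that $\theta$ is triangular in that basis. By the \emph{minimal path} of a vertex of a monomial we mean the path from that vertex to the smallest variable of the subword rooted at it. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If a word ends with $\rt$ and does not contain $\lt^s$, then no continuation of it begins with $\lt^s$.
\end{itemize}

\begin{lemma}\label{lm:normal}
Proposition~\ref{prop:diamond} applies to the system \eqref{eq:system}. A monomial is normal if and only if none of its minimal paths begins with one of the words $w_{ij}$.
\end{lemma}

\begin{proof}
Permute the variables of $\varphi_i$ so that the one in the position of $x_j$ becomes the smallest. All terms of $\varphi_i$ are combs. The addresses of maximal length $d_i-1$ that this variable can have in them are $w_{ij}$, in the term $c_{ij}$ only, and words of the forms
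\[
w_{ij'}^*,\qquad \rt\,v_{ij'j},\qquad \rt\,v_{ij'k}^*.
\]
By (W3), words of the first and third forms have fewer letters $\rt$ than $w_{ij}$. A word of the second form has at most as many, and it begins with $\rt$, whereas $w_{ij}$ begins with $\lt$. So the leading monomial comes from $c_{ij}$. As the permutation varies, we obtain every comb of type $w_{ij}$ whose base is the smallest variable, each exactly once. In particular, the leading monomials are pairwise distinct.

An occurrence of a leading monomial is thus the same as a vertex whose minimal path begins with some $w_{ij}$. The vertices of the occurrence are the first $d_i-1$ vertices of that path.

Suppose that two occurrences share a vertex. Then the top vertex of one of them belongs to the other, and its minimal path is a terminal part of the minimal path of the other. If the top vertices coincide, one of the two words is a prefix of the other, and by (W1) the occurrences coincide. If they do not, the minimal path of the lower top vertex begins both with $\lt^s$ and with a nonempty proper suffix of some $w_{ij}$. By (W1), such a suffix ends with $\rt$ and does not contain $\lt^s$, which contradicts $(*)$.
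\end{proof}

It is enough to prove that the first component of $\theta$ is injective on multilinear elements. The left factor of $c_{ij'}$ is never a single variable, since $w_{ij'}$ begins with $\lt$ and has length at least two. Hence
\[
\varphi_{ij}^\lt=\sum_{k\ne j}c_{ijk}.
\]

Fix a finite ordered set of variables. By Lemma~\ref{lm:normal}, the corresponding multilinear component of the source of $\theta$ has a basis indexed by triples $(i,j,a)$, where $a=(a_k)_{k\ne j}$ is a tuple of normal monomials that together contain each variable once. Given such a triple, let $k$ be the index for which $a_k$ contains the smallest variable. We make three claims about the polynomial $\varphi_{ij}^\lt(a)$.

\emph{Its leading monomial is $c_{ijk}(a)$.} The addresses of $x_k$ of maximal length in the terms of $\varphi_{ij}^\lt$ are $v_{ijk}$ and words of the form $v_{ijk'}^*$. The latter have fewer letters $\rt$, by (W2) and (W3).

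\emph{This monomial is normal.} The vertices inside the monomials $a_{k'}$ give no occurrences, as these monomials are normal. The minimal path of a vertex of the comb runs down the comb to its base, so it begins with a nonempty suffix of $v_{ijk}$. By (W2) and $(*)$, it does not begin with $\lt^s$.

\emph{This monomial determines $(i,j,a)$.} The address of the smallest variable begins with $v_{ijk}$. By (W2), this determines $(i,j,k)$. The monomials $a_{k'}$ are then the subwords attached to the comb.

By Proposition~\ref{prop:diamond}, rewriting in terms of normal monomials does not change a leading monomial that is already normal. So the images of the basis elements have pairwise distinct leading monomials in the normal basis of $\calO$, and they are linearly independent.
\end{proof}

\section{Varieties with few identities}\label{sec:few}

It remains to count words.

\begin{theorem}\label{th:few}
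There is a constant $d_0$ with the following property. If $d\ge d_0$ and $m\le2^d/(200d^2)$, then a very general system of $m$ identities of degree $d$ defines a Nielsen--Schreier variety. Moreover, there is such a system of the form \eqref{eq:system} that defines a Nielsen--Schreier variety over every field.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:root}, Proposition~\ref{prop:deform} and Theorem~\ref{th:comb}, it suffices to find words satisfying (W1)--(W3). Choose $s$ with $2d\le2^s<4d$, and consider the words
\begin{align*}
w&=\lt^s\,\rt\,u\,\rt, & |u|&=d-s-3, & |u|_\rt&\ge d/2,\\
v&=u'\,\rt, & |u'|&=d-3, & |u'|_\rt&\le d/2,
\end{align*}
where $u$ and $u'$ do not contain $\lt^s$. They have the required lengths and forms, and $|v|_\rt<|w|_\rt$. For words of equal length, the prefix conditions only say that the words are distinct.

A word that contains $\lt^s$ either begins with it or contains $\rt\lt^s$. Among the words of any given length at most $d$,  the proportion of such words is therefore at most $2^{-s}+d\,2^{-s-1}\le\frac14+o(1)$. Since $s=O(\log d)$, the central limit theorem shows that each of the conditions $|u|_\rt\ge d/2$ and $|u'|_\rt\le d/2$ holds for a proportion $\frac12+o(1)$ of all words. So the numbers of words $w$ and $v$ are at least
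\[
\big(\tfrac14-o(1)\big)2^{d-s-3}\ge(1-o(1))\frac{2^d}{128\,d}
\qquad\text{and}\qquad
\big(\tfrac14-o(1)\big)2^{d-3}=(1-o(1))\frac{2^d}{32}.
\]

Split the words $w$ into groups of $d$, and the words $v$ into groups of $d-1$, so that the number of letters $\rt$ is constant within each group. Fewer than $d^2$ words of each kind are left over. We need $m$ groups of the first kind, which use at most $2^d/(200d)$ words, and $md$ groups of the second kind, which use at most $2^d/200$ words. For large $d$ these are available.
\end{proof}

If we give up a little in the exponent, we can use all degrees at once.

\begin{theorem}\label{th:alldeg}
For every $\varepsilon\in(0,1)$ there is $d_1$ with the following property. If $m_d=0$ for $d<d_1$ and $m_d\le(2-\varepsilon)^d$ for $d\ge d_1$, then a very general system with $m_d$ identities of each degree $d$ defines a Nielsen--Schreier variety. Moreover, there is such a system of the form \eqref{eq:system} that defines a Nielsen--Schreier variety over every field.
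\end{theorem}

\begin{proof}
Choose an even $b\ge2$ with $\binom{b}{b/2}>(2-\varepsilon)^b$. A \emph{block} is a word of length $b$ with exactly $b/2$ letters $\rt$. Let $\mathcal{U}_d$ be the set of words of length $n=d-2b-9$ that consist of $\lfloor n/b\rfloor$ blocks followed by letters $\rt$. All words of $\mathcal{U}_d$ have the same number of letters $\rt$, none contains $\lt^{b+1}$, and $|\mathcal{U}_d|\ge d^2(2-\varepsilon)^d$ for large $d$.

Put $s=b+2$ and $z=\rt\,\lt^{b+1}\rt$. For $u\in\mathcal{U}_d$, the words
\[
w=\lt^{s}\rt^3\,u\,z\qquad\text{and}\qquad v=\lt^b\rt\,\lt^2\rt\,u\,z
\]
have lengths $d-1$ and $d-2$, and $|v|_\rt=|u|_\rt+4<|u|_\rt+5=|w|_\rt$. In each of them, $z$ occurs only at the end. So the prefix conditions hold, also between different degrees. There are enough such words to satisfy (W1)--(W3), and we conclude as before.
\end{proof}

\begin{corollary}
Over every field, there is a continuum of Nielsen--Schreier varieties of algebras with one binary operation whose operads are pairwise non-isomorphic.
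\end{corollary}

\begin{proof}
For any set $S$ of integers $d\ge d_1$, apply Theorem~\ref{th:alldeg} with $m_d=1$ for $d\in S$ and $m_d=0$ otherwise. By \eqref{eq:series}, the compositional inverse of $f$ is $t-t^2+\sum_{d\in S}t^d$, so the dimensions of the components of the operad determine $S$.
\end{proof}

Over $\mathbb{Q}$, Remark~\ref{rem:padic} shows that every integer system congruent modulo a prime to one of the explicit systems above defines a Nielsen--Schreier variety. We also note that, by a theorem of Lewin \cite[Th.~4]{Le}, over an infinite field all automorphisms of finitely generated free algebras are tame in each of the varieties of this section.

\section{A necessary condition for the Nielsen--Schreier property}\label{sec:nec}

Let us call $\frM$ \emph{shallow} if there is $N$ such that, in $\calO(N+1)$, every comb whose base $y$ has depth $N$ is a linear combination of monomials in which $y$ has smaller depth. In the language of \cite{DU}, this says that the augmentation ideals of the universal multiplicative enveloping algebras of algebras with zero product are nilpotent of bounded index. For Lie algebras, these envelopes are polynomial algebras.

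\begin{theorem}\label{th:shallow}
A shallow variety is not Nielsen--Schreier.
\end{theorem}

Recall that our identities have degree at least three, so the variety of algebras with zero product is excluded. The proof compares three constraints on the series $f$. Let $t_0$ be its radius of convergence. Since $\dim\calO(n)\le4^nn!$, we have $t_0>0$.

The first constraint is a numerical form of Umirbaev's theorem that the multiplicative envelope of a free algebra in a Nielsen--Schreier variety is free \cite{Um}.

\begin{lemma}\label{lm:envelope}
If $\frM$ is Nielsen--Schreier, then $f'=1/(1-h)$ for a series $h=2t+\cdots$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $F$ be the free algebra on $y,z_1,z_2,\dots$, and let $U\subset F$ be the space of elements of degree one in $y$. Substitution for $y$ makes $U$ an associative algebra with unit $y$; we denote this product by $\circ$. Let $U_+$ be the span of the monomials of $U$ other than $y$, and let $Y$ be a multigraded complement of $U_+\circ U_+$ in $U_+$. Induction on the degree gives $U_+=U\circ Y$.

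Let $H\subset F$ be the subalgebra generated by the $z_i$ and a multihomogeneous basis of $Y$. The part of $H^2$ of degree zero in $y$ lies in $F^2$, and the part of degree one in $y$ is $U_+\circ Y\subset U_+\circ U_+$. Hence our generators are linearly independent modulo $H^2$. The algebra $H$ is free, so by Lemma~\ref{lm:standard}(2) they are free generators. Taking elements of degree one in $y$, we see that the map $U\otimes Y\to U_+$ is bijective.

Now take the components that are multilinear in the $z_i$. The exponential generating series of $U$ is $f'$. If $h$ is that of $Y$, we obtain $f'h=f'-1$. Finally, the coefficient of $t$ in $h$ is $\dim\calO(2)=2$.
\end{proof}

The second constraint holds for every variety.

\begin{lemma}\label{lm:diverge}
If $t_0$ is finite, then $f'$ is unbounded on $[0,t_0)$.
\end{lemma}

\begin{proof}
Every monomial of degree $n\ge2$ has a subword of degree $j$ with $n/3<j\le2n/3$: it is enough to pass repeatedly to the larger factor. Hence
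\[
\dim\calO(n)\le\sum_{n/3<j\le2n/3}\binom nj\dim\calO(j)\,\dim\calO(n-j+1).
\]
Put $b_n(t)=\dim\calO(n)\,t^{n-1}/(n-1)!$, so that $f'=\sum_nb_n$. For $t\ge0$ the inequality gives
\begin{equation}\label{eq:submult}
b_n\le\sum_{n/3<j\le2n/3}\frac nj\,b_j\,b_{n-j+1}\le3\sum_{n/3<j\le2n/3}b_j\,b_{n-j+1}.
\end{equation}

Suppose that $f'$ is bounded on $[0,t_0)$. Then $\sum_nb_n(t_0)$ converges, and we may choose $M\ge1$ with $\sum_{n>M}b_n(t_0)<\frac1{12}$. Write $T_K=\sum_{M<n\le K}b_n(t)$. By continuity, there is $t>t_0$ for which $T_{3M}\le\frac1{12}$.

For $n>3M$, the indices $j$ and $n-j+1$ in \eqref{eq:submult} lie strictly between $M$ and $n$. Therefore $T_K\le T_{3M}+3T_{K-1}^2$ for all $K>3M$. By induction, $T_K\le\frac16$ for all such $K$. So $f'$ converges at a point $t>t_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shallow}]
Suppose that $\frM$ is both shallow and Nielsen--Schreier.

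By Lemma~\ref{lm:envelope}, $h(t)<1$ on $[0,t_0)$, and in particular $t_0\le\frac12$. For $0\le t<t'<t_0$ we have $1-h(t)\ge h(t')-h(t)\ge2(t'-t)$. Hence
\[
f'(t)\le\frac1{2(t_0-t)},\qquad\text{and so}\qquad f(t)\le\frac12\log\frac{t_0}{t_0-t}.
\]

The third constraint comes from shallowness. A monomial in which $y$ has depth at least $N$ is obtained by substitution from a comb with base of depth $N$. It is therefore a combination of monomials in which $y$ has smaller depth. So $\calO(n)$ is spanned by the monomials in which a given variable $y$ has depth less than $N$. A monomial in which $y$ has depth $j$ is specified by the address of $y$ and by $j$ subwords. This gives the coefficientwise inequality
\[
f'\le\sum_{j<N}(2f)^j .
\]

Combining the two bounds, we see that $f'(t)$ is at most a polynomial in $\log\frac{t_0}{t_0-t}$. Such a function is integrable on $[0,t_0)$, so $f$ is bounded there. By the last inequality, $f'$ is bounded as well. This contradicts Lemma~\ref{lm:diverge}.
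\end{proof}

\section{Varieties with many identities}\label{sec:many}

Let $Z(n)=\frac1n\sum_{e\mid n}\phi(e)2^{n/e}$, where $\phi$ is Euler's function. Mykkeltveit \cite{My} proved that there is a set of $Z(n)$ binary words of length $n$ that meets every directed cycle of the de Bruijn graph of order $n$. A word of length $2^n+n$ has two equal factors of length $n$, so it traverses a cycle of that graph and has a factor in this set.

\begin{theorem}\label{th:many}
Let $d\ge3$, and consider a general system of $m$ identities of degree $d$.
\begin{enumerate}
\item If $m\lfloor d/2\rfloor\ge Z(d-2)$, the variety it defines is not Nielsen--Schreier.
\item If $m\ge Z(d-2)$, the variety it defines is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be Mykkeltveit's set for $n=d-2$, written in the letters $\lt,\rt$, and put $N=2^{d-2}+d-1$. Every word of length at least $N$ has a factor $u\lt$ or $u\rt$ with $u\in D$. For $u\in D$, the two deepest variables of a comb of type $u\lt$ have the addresses $u\lt$ and $u\rt$.

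(1) Shallowness for the given $N$ means that the multilinear polynomials of degree $N+1$ are spanned by the consequences of the system together with the monomials in which $y$ has depth less than $N$. This is a Zariski open condition defined over the prime field. By Theorem~\ref{th:shallow}, it suffices to exhibit one system that satisfies it.

Split $D$ into at most $m$ groups of at most $\lfloor d/2\rfloor$ words. To a group $u_1,\dots,u_e$ we assign the polynomial $c_1+\dots+c_e$, where $c_k$ is a comb of type $u_k\lt$ in $x_1,\dots,x_d$ whose deepest variables are $x_{2k-1}$ and $x_{2k}$. If there are fewer than $m$ groups, we complete the system by zeros.

The variables $x_{2k-1}$ and $x_{2k}$ have depth $d-1$ in $c_k$, and smaller depth in all other terms. Hence every comb of type $u\lt$ or $u\rt$ with $u\in D$ is equal, modulo the identities, to a combination of monomials in which its base has smaller depth. A comb with base $y$ of depth $N$ has a subword obtained by substitution from such a comb, with $y$ inside the argument substituted for the base. Rewriting that subword lowers the depth of $y$, as required.

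(2) For each $u\in D$, impose the vanishing of a comb of type $u\lt$, and complete the system by zeros. Then every monomial with a variable of depth at least $N$ vanishes, so $\calO(2^N)=0$. This is again an open condition. It implies nilpotence, because every monomial of degree $n+1$ is obtained from one of degree $n$ by substituting a product for a variable.
\end{proof}

Theorems~\ref{th:few} and~\ref{th:many} locate the threshold for the Nielsen--Schreier property at the order $2^d/d^2$. They do not determine the constant, and they do not say whether a generic variety is already nilpotent between the orders $2^d/d^2$ and $2^d/d$. We also do not know whether ``very general'' can be replaced by ``general'' in Theorem~\ref{th:few}.

Equation \eqref{eq:series} suggests a value for the constant. The polynomial $t-t^2+mt^d$ has a positive critical point if and only if $md\le\max_{t>0}(2t-1)/t^{d-1}$, and this maximum is asymptotic to $2^{d-1}/(ed)$. We expect this bound of Golod--Shafarevich type to be the true one.

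\begin{conjecture}
Fix $c>0$, and let $m=\lfloor c\,2^d/d^2\rfloor$ with $d$ sufficiently large. The variety defined by a very general system of $m$ identities of degree $d$ is Nielsen--Schreier if $c<\frac1{2e}$, and nilpotent if $c>\frac1{2e}$.
\end{conjecture}

\end{document}
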